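\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Compact normal pairs and the Poisson kernel]{Compact normal pairs of isometries and the Poisson kernel}
\author{Claude}
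\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De, Sarkar, Shankar, and Sankar that represents pairs of commuting isometries $(V_1,V_2)$ for which
\[
[V_2^*,V_1] := V_2^*V_1 - V_1V_2^*
\]
is compact and normal. Normality determines all inner products among the vectors $V_1^mV_2^nf$, where $f \in \ker V_1^* \cap \ker V_2^*$ is an eigenvector of $[V_2^*,V_1]$. The three irreducible building blocks are then recognized from one formula, with no rank formula and no Berger--Coburn--Lebow model. The inner function on the bidisc that occurs in the theorem is written down explicitly. The same argument gives complete unitary invariants without compactness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, and inner products are linear in the first variable. An isometry $V$ on a Hilbert space $\clh$ is a \textit{shift} if $\bigcap_{n \geq 0} V^n\clh = \{0\}$. By the von Neumann--Wold decomposition, every isometry is the direct sum of a unitary and a shift.

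For an \textit{isometric pair} $(V_1,V_2)$, that is, two commuting isometries, a comparable description requires a hypothesis. A natural place to impose one is the \textit{cross-commutator}
\[
[V_2^*,V_1] = V_2^*V_1 - V_1V_2^*.
\]
If this operator is zero, the pair is called \textit{doubly commuting}, and a theorem of S{\l}oci\'{n}ski \cite{Slo} splits $\clh$ into subspaces reducing both isometries,
\begin{equation}\label{eqn Slo}
\clh = \clh_{uu} \oplus \clh_{us} \oplus \clh_{su} \oplus \clh_{ss}.
\end{equation}
Here the first index tells whether $V_1$ is unitary ($u$) or a shift ($s$) on the summand, and the second index does the same for $V_2$.

De, Sarkar, Shankar, and Sankar \cite{DSSS} extended this description to pairs whose cross-commutator is compact and normal. Our aim is to give a direct proof of their theorem. We use their terminology.

\begin{definition}
An isometric pair $(V_1,V_2)$ is called
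\begin{enumerate}
\item a \textit{BCL pair} if $V_1V_2$ is a shift;
\item a \textit{compact normal pair} if it is a BCL pair and $[V_2^*,V_1]$ is compact and normal;
\item \textit{shift-unitary} if it is doubly commuting and $\clh_{uu} = \clh_{ss} = \{0\}$ in \eqref{eqn Slo};
\item \textit{irreducible} if $\{0\}$ and $\clh$ are the only closed subspaces reducing both $V_1$ and $V_2$.
\end{enumerate}
\end{definition}

\begin{definition}
The \textit{defect operator} of $(V_1,V_2)$ is
\[
C(V_1,V_2) = I - V_1V_1^* - V_2V_2^* + V_1V_2V_1^*V_2^*.
\]
A compact normal pair is \textit{$n$-finite} if $\rank C(V_1,V_2) = n$, where $1 \leq n < \infty$.
\end{definition}

We write $\cong$ for unitary equivalence of operators or of pairs. As usual, $H^2(\D)$ and $H^2(\D^2)$ are the Hardy spaces of the disc and the bidisc, viewed inside $L^2(\T)$ and $L^2(\T^2)$, and $M_z$, $M_w$ are the multiplications by the coordinates. A function in $H^\infty(\D^2)$ is \textit{inner} if its radial limits have modulus one almost everywhere on $\T^2$.

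The following is the main theorem of \cite{DSSS} (Theorems 1.10 and 8.11 there; we follow the numbering of the arXiv version).

\begin{theorem}\label{thm main}
Let $(V_1,V_2)$ be a compact normal pair on $\clh$, and let
\[
k = \dim \ker\big(C(V_1,V_2) - I\big) \in [0,\infty].
\]
Then $\clh = \bigoplus_{i=0}^k \clh_i$ for closed $(V_1,V_2)$-reducing subspaces $\clh_i$ with the following properties:
\begin{enumerate}
\item $(V_1|_{\clh_0},V_2|_{\clh_0})$ is shift-unitary.
\item For $i \geq 1$, the pair $(V_1|_{\clh_i},V_2|_{\clh_i})$ is irreducible, and it is unitarily equivalent to one of
\begin{enumerate}
\item $(M_z,M_w)$ on $H^2(\D^2)$;
\item $(M_z,\gamma M_z)$ on $H^2(\D)$, where $\gamma \in \T$;
\item $(\gamma M_z|_{\cls_\lambda},M_w|_{\cls_\lambda})$, where $\gamma \in \T$, $\lambda \in (0,1)$, and $\cls_\lambda$ is an invariant subspace of $H^2(\D^2)$ of the form
\begin{equation}\label{eqn S}
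\cls_\lambda = \vp\Big(H^2(\D^2) \oplus \bigoplus_{j=0}^\infty z^j \spn\Big\{\frac{\bar w}{1-\lambda z\bar w}\Big\}\Big)
\end{equation}
for an inner function $\vp \in H^\infty(\D^2)$ depending only on $\lambda$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The idea of our proof is as follows. Let $f \in \ker V_1^* \cap \ker V_2^*$ be a unit vector with $[V_2^*,V_1]f = \alpha f$. Normality forces (see Proposition \ref{prop gram})
\begin{equation}\label{eqn scalar gram}
\langle V_1^mV_2^nf, V_1^pV_2^qf\rangle = \delta_{m+n,\,p+q}\,\alpha^{m-p} \qquad (m,n,p,q \geq 0,\ m \geq p),
\end{equation}
where $\delta$ is the Kronecker delta and $0^0 = 1$. These inner products determine the pair on the subspace generated by $f$. So it is enough to exhibit, for each $\alpha \in \overline{\D}$, one pair with a cyclic vector satisfying \eqref{eqn scalar gram}. In (a) and (b) the constant function $1$ is such a vector. In (c), formula \eqref{eqn scalar gram} is the Fourier expansion of the Poisson kernel.

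The argument also gives the unitary invariants, and for these compactness is not needed (see Theorem \ref{thm inv}): a BCL pair with normal cross-commutator is determined by its shift-unitary part and the restriction of $[V_2^*,V_1]$ to $\ker V_1^* \cap \ker V_2^*$.

We now describe the relation to earlier work. The proof in \cite{DSSS}, the only other one that we know, starts from the structure of differences of two projections and derives a rank formula linking $C(V_1,V_2)$ to $[V_2^*,V_1]$. This shows that the irreducible summands are $1$-, $2$-, or $3$-finite. The three cases are classified separately, the last two through the model of Berger, Coburn, and Lebow \cite{BCL}. We use none of these steps, and we do not reprove the rank formula, which has its own interest. The list of $n$-finite pairs comes out afterwards as Corollary \ref{cor finite}.

We do retain three ideas from \cite{DSSS}, with proofs: the cross-commutator is supported on $\ker V_1^* \cap \ker V_2^*$, its eigenvectors there generate reducing subspaces, and they satisfy the recursion \eqref{eqn rec} below (see Lemma 4.2, Proposition 4.3, and Lemma 8.3 of that paper). There the recursion serves to show that these subspaces are reducing and mutually orthogonal. Our observation is that it also identifies each of them. Recovering operators from the inner products of a generating family is a standard device, familiar from the uniqueness of minimal dilations.

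The spaces \eqref{eqn S} originate in a question of Nakazi \cite{Nak} on self-adjoint cross-commutators. Izuchi and Ohno \cite{IO} found them in $L^2(\T^2)$. Izuchi and Izuchi \cite{II} placed them inside $H^2(\D^2)$ by means of an existence theorem of Rudin \cite[Theorem 5.4.5]{Rud}, and \cite{DSSS} quotes this result. We give a formula for $\vp$ instead. It is a concrete instance of Rudin's method of correcting a boundary function by a singular measure \cite[Sections 2.4 and 3.5]{Rud}. Beyond basic facts on Hardy spaces, the proof thus quotes only the spectral theorem for compact normal operators, the decomposition \eqref{eqn Slo}, and Fatou's theorem on the disc.

The paper is organized as follows. Section \ref{sec prelim} contains three elementary lemmas, Section \ref{sec gram} the inner product formula, and Section \ref{sec models} the models. Theorem \ref{thm main} is proved at the start of Section \ref{sec main}. The rest of that section and Section \ref{sec inv} treat consequences, namely $n$-finite pairs and unitary invariants.

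\section{Preliminaries}\label{sec prelim}

In this section we fix notation and locate the cross-commutator. For an isometric pair $(V_1,V_2)$ on $\clh$, put
\[
T = [V_2^*,V_1], \qquad C = C(V_1,V_2), \qquad \cle = \ker V_1^* \cap \ker V_2^*.
\]
Interchanging $V_1$ and $V_2$ replaces $T$ by $T^*$ and leaves $C$ and $\cle$ unchanged. For $\clf \subseteq \clh$, put
\[
\clh(\clf) = \overline{\spn}\{V_1^mV_2^nx : x \in \clf,\ m,n \geq 0\},
\]
and write $\clh(f)$ when $\clf = \{f\}$. The first lemma is known \cite[Proposition 4.1]{HQY}.

\begin{lemma}\label{lem E}
$\ker(C-I) = \cle$.
\end{lemma}
\begin{proof}
Clearly $Cx = x$ for $x \in \cle$. Conversely, since
\[
C = (I - V_1V_1^*) - V_2(I - V_1V_1^*)V_2^* \leq I - V_1V_1^*,
\]
the equation $Cx = x$ gives $V_1^*x = 0$. By symmetry, it also gives $V_2^*x = 0$.
\end{proof}

\begin{lemma}\label{lem T}
Suppose that $T$ is normal. Then $TV_i = T^*V_i = 0$ for $i = 1,2$. Consequently, $T$ vanishes on $\cle^\perp$, and $\cle$ reduces $T$ to a normal contraction.
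\end{lemma}
\begin{proof}
We have $TV_2 = V_2^*V_2V_1 - V_1 = 0$ and, by symmetry, $T^*V_1 = 0$. Since $\ker T = \ker T^*$, both $T$ and $T^*$ vanish on $\ran V_1 + \ran V_2$, which is dense in $\cle^\perp$. Hence $\cle$ reduces $T$. On $\cle$, the operator $T$ agrees with the contraction $V_2^*V_1$.
\end{proof}

\begin{lemma}\label{lem su}
Let $(V_1,V_2)$ be a BCL pair with $T$ normal. Its restriction to any reducing subspace orthogonal to $\cle$ is shift-unitary.
\end{lemma}
\begin{proof}
By Lemma \ref{lem T}, the restriction is doubly commuting, so \eqref{eqn Slo} applies to it. The summand $\clh_{uu}$ is zero because $V_1V_2$ is a shift. Suppose that $\clh_{ss} \neq \{0\}$. Then $\clh_{ss} \cap \ker V_1^*$ is nonzero, and it reduces $V_2$ by double commutativity. As $V_2$ is a shift on this space, the space contains a nonzero vector of $\ker V_2^*$. This vector lies in $\cle$, a contradiction.
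\end{proof}

\section{An inner product formula}\label{sec gram}

The following computation is the main step of the paper.

\begin{proposition}\label{prop gram}
Let $(V_1,V_2)$ be an isometric pair with $T$ normal.
\begin{enumerate}
\item If a closed subspace $\clf \subseteq \cle$ reduces $T$, then $\clh(\clf)$ reduces $(V_1,V_2)$.
\item For $x,y \in \cle$ and $m,n,p,q \geq 0$ with $m \geq p$,
\begin{equation}\label{eqn gram}
\langle V_1^mV_2^nx, V_1^pV_2^qy\rangle = \delta_{m+n,\,p+q}\,\langle T^{m-p}x,y\rangle.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The identity $TV_1 = 0$ says that $V_2^*V_1^{m+1} = V_1V_2^*V_1^m$ for $m \geq 1$. Also $V_2^*V_1x = Tx$ for $x \in \cle$. By induction,
\begin{equation}\label{eqn rec}
V_2^*V_1^mx = V_1^{m-1}Tx \qquad (x \in \cle,\ m \geq 1).
\end{equation}

(1) For $x \in \clf$, the vector $V_2^*V_1^mV_2^nx$ equals $V_1^mV_2^{n-1}x$ if $n \geq 1$, equals $V_1^{m-1}Tx$ if $n = 0 < m$, and is zero if $m = n = 0$. Hence $\clh(\clf)$ is invariant under $V_2^*$. By symmetry it is invariant under $V_1^*$, and it is invariant under $V_1$ and $V_2$ by definition.

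(2) If $n > q$, both sides vanish, the left one because $V_2^*y = 0$. Otherwise, put $d = m-p \geq 0$ and $e = q-n \geq 0$. The left side is then $\langle V_2^{*e}V_1^dx,y\rangle$. Since $T\cle \subseteq \cle$, we may iterate \eqref{eqn rec} to get
\[
V_2^{*e}V_1^dx =
\begin{cases}
V_1^{d-e}T^ex & \text{if } e \leq d,\\
0 & \text{if } e > d.
\end{cases}
\]
As $V_1^*y = 0$, the inner product with $y$ is $\delta_{d,e}\langle T^dx,y\rangle$, which is the right side of \eqref{eqn gram}.
\end{proof}

\begin{definition}
Let $\alpha \in \overline{\D}$. A vector $f$ is an \textit{$\alpha$-generator} of an isometric pair $(V_1,V_2)$ on $\clh$ if $\clh(f) = \clh$ and \eqref{eqn scalar gram} holds.
\end{definition}

\begin{lemma}\label{lem unique}
Two isometric pairs that have $\alpha$-generators for the same $\alpha$ are unitarily equivalent.
\end{lemma}
\begin{proof}
Let $f$ and $\tilde f$ be $\alpha$-generators of $(V_1,V_2)$ and $(\tilde V_1,\tilde V_2)$. By \eqref{eqn scalar gram} and its complex conjugate, the correspondence $V_1^mV_2^nf \mapsto \tilde V_1^m\tilde V_2^n\tilde f$ preserves inner products. It therefore extends to a unitary, and this unitary intertwines the pairs.
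\end{proof}

\section{The models}\label{sec models}

The goal of this section is to find an $\alpha$-generator for every $\alpha \in \overline{\D}$. For $0 < |\alpha| < 1$ we need a bounded holomorphic function with a prescribed boundary modulus.

\begin{lemma}\label{lem h}
Let $\lambda \in (0,1)$. The function
\[
h(z,w) = (1-\lambda)\exp\Big(-\sum_{n=1}^\infty \frac{\lambda^n}{n}\,\frac{(z^n+w^n)^2}{1-z^nw^n}\Big)
\]
belongs to $H^\infty(\D^2)$, and $|h| = |w-\lambda z|^{-1}$ almost everywhere on $\T^2$. In particular,
\[
\vp := (w-\lambda z)h
\]
is inner.
\end{lemma}
\begin{proof}
The series converges locally uniformly, so $h$ is holomorphic on $\D^2$. Let $P(\zeta) = \re\frac{1+\zeta}{1-\zeta} > 0$ be the Poisson kernel of $\D$. Fix $(z,w) \in \T^2$ and $0 < r < 1$, and put $\zeta = r^2zw$. Since $(z^n+w^n)^2 = |z^n+w^n|^2(zw)^n$, we have
\[
\re\frac{((rz)^n+(rw)^n)^2}{1-(rz)^n(rw)^n} = |z^n+w^n|^2\,\re\frac{\zeta^n}{1-\zeta^n} = \frac{|z^n+w^n|^2}{2}\big(P(\zeta^n)-1\big).
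\]
Moreover,
\[
\sum_{n=1}^\infty \frac{\lambda^n}{2n}|z^n+w^n|^2 = \sum_{n=1}^\infty \frac{\lambda^n}{n}\big(1+\re(z\bar w)^n\big) = -\log\big((1-\lambda)|w-\lambda z|\big).
\]
Therefore
\begin{equation}\label{eqn logh}
\log|h(rz,rw)| = -\log|w-\lambda z| - \sum_{n=1}^\infty \frac{\lambda^n}{2n}|z^n+w^n|^2P(\zeta^n).
\end{equation}
The last sum is nonnegative. Hence $|h| \leq (1-\lambda)^{-1}$ on every torus $r\T^2$, and so on $\D^2$ by the maximum principle. The same sum is at most
\[
2\sum_{n=1}^\infty \frac{\lambda^n}{n}P(\zeta^n) = 2\sum_{n=1}^\infty \frac{\lambda^n}{n^2}\sum_{\omega^n = 1}P(\bar\omega\zeta),
\]
which is the Poisson integral of a finite measure carried by the roots of unity. By Fatou's theorem \cite[Chapter 11]{RCA}, the Poisson integral of a finite singular measure has radial limit zero almost everywhere on $\T$. Thus the sum in \eqref{eqn logh} tends to zero as $r \to 1$ for almost every value of $zw$, and hence for almost every $(z,w) \in \T^2$.
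\end{proof}

\begin{proposition}\label{prop models}
Let $\alpha \in \overline{\D}$. The following pair has an $\alpha$-generator:
\begin{enumerate}
\item[(a)] $(M_z,M_w)$ on $H^2(\D^2)$, if $\alpha = 0$;
\item[(b)] $(M_z,\bar\alpha M_z)$ on $H^2(\D)$, if $|\alpha| = 1$;
\item[(c)] $(\gamma M_z|_{\cls_\lambda},M_w|_{\cls_\lambda})$, if $\alpha = \gamma\lambda$ with $\gamma \in \T$ and $\lambda \in (0,1)$.
\end{enumerate}
In {\rm(c)}, $\cls_\lambda$ is given by \eqref{eqn S} with $\vp$ as in Lemma \ref{lem h}, and it is an invariant subspace of $H^2(\D^2)$.
\end{proposition}
\begin{proof}
In (a) and (b), take $f = 1$. Then $V_1^mV_2^nf$ equals $z^mw^n$ and $\bar\alpha^nz^{m+n}$, respectively, and \eqref{eqn scalar gram} follows at once.

For (c), define on $\T^2$
\[
g = \frac{1}{w-\lambda z} = \frac{\bar w}{1-\lambda z\bar w} = \sum_{l=0}^\infty \lambda^lz^l\bar w^{\,l+1}.
\]
The function $z^jg$ is homogeneous of degree $j-1$ and contains only negative powers of $w$, so the sum in \eqref{eqn S} is orthogonal. Division by $w-\lambda z$ gives $\C[z,w] = (w-\lambda z)\C[z,w] + \C[z]$. Multiplying by $h = \vp g$, we obtain
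\[
h\,\C[z,w] = \vp\big(\C[z,w] + g\,\C[z]\big).
\]
Since $|\vp| = 1$ on $\T^2$, it follows that $\cls_\lambda$ is the closure of $h\,\C[z,w]$. Thus $\cls_\lambda$ is an invariant subspace of $H^2(\D^2)$, generated by $f = \sqrt{1-\lambda^2}\,h$. On $\T^2$,
\[
|f|^2 = \frac{1-\lambda^2}{|w-\lambda z|^2} = \sum_{j \in \mathbb{Z}}\lambda^{|j|}(\bar zw)^j.
\]
Hence, for $m \geq p$, integration against normalized Haar measure gives
\[
\langle(\gamma z)^mw^nf,(\gamma z)^pw^qf\rangle = \gamma^{m-p}\int_{\T^2}z^{m-p}w^{n-q}|f|^2 = \delta_{m+n,\,p+q}\,(\gamma\lambda)^{m-p}. \qedhere
\]
\end{proof}

\section{Compact normal pairs}\label{sec main}

We can now assemble the representation.

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemmas \ref{lem E} and \ref{lem T}, $\dim\cle = k$ and $T|_\cle$ is a compact normal contraction. Choose an orthonormal basis $\{f_i\}_{i=1}^k$ of $\cle$ (empty if $k = 0$) such that
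\[
Tf_i = \alpha_if_i, \qquad T^*f_i = \bar\alpha_if_i, \qquad \alpha_i \in \overline{\D},
\]
and put $\clh_i = \clh(f_i)$. By Proposition \ref{prop gram}, the spaces $\clh_i$ are reducing and mutually orthogonal, and $f_i$ is an $\alpha_i$-generator of $(V_1|_{\clh_i},V_2|_{\clh_i})$. By Lemma \ref{lem unique} and Proposition \ref{prop models}, this pair is unitarily equivalent to one of (a), (b), and (c).

For irreducibility, let $Q$ be an orthogonal projection on $\clh_i$ commuting with the restricted pair. Then $Q$ commutes with the adjoints, so it preserves their joint kernel $\cle \cap \clh_i$. This kernel is $\C f_i$, because $f_j \perp \clh_i$ for $j \neq i$. Hence $Qf_i = 0$ or $Qf_i = f_i$, and since $f_i$ generates $\clh_i$, we get $Q = 0$ or $Q = I$.

Finally, $\clh_0 := \clh \ominus \bigoplus_{i=1}^k\clh_i$ is reducing and orthogonal to $\cle$. The pair is shift-unitary on it by Lemma \ref{lem su}.
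\end{proof}

The defect operators of the blocks played no part in the proof. They can now be read off, together with the converse statement that every model is an irreducible compact normal pair.

\begin{proposition}\label{prop defect}
Suppose that $(V_1,V_2)$ has an $\alpha$-generator $f$. Then it is an irreducible compact normal pair, $\cle = \C f$, and $Tf = \alpha f$. The operator $C$ has finite rank, and its nonzero eigenvalues, listed with multiplicity, are
\[
\begin{cases}
1 & \text{if } \alpha = 0,\\
1,\ -1 & \text{if } |\alpha| = 1,\\
1,\ |\alpha|,\ -|\alpha| & \text{if } 0 < |\alpha| < 1.
\end{cases}
\]
\end{proposition}
\begin{proof}
By \eqref{eqn scalar gram}, $\clh$ is the orthogonal sum of the spaces
\[
\clk_d = \spn\{V_1^mV_2^nf : m+n = d\} \qquad (d \geq 0),
\]
and $V_1\clk_d + V_2\clk_d = \clk_{d+1}$. Hence $V_1V_2$ is a shift and $\cle = \C f$. For $m \geq 1$, the vectors $V_2^*V_1^mf$ and $\alpha V_1^{m-1}f$ have the same inner product with each $V_1^pV_2^qf$, namely $\alpha^{m-p}$ if $p+q = m-1$ and zero otherwise. So they are equal. This gives $Tf = \alpha f$ and $TV_1^mf = 0$ for $m \geq 1$. As $TV_2 = 0$ for every isometric pair, $T$ is $\alpha$ times the projection onto $\C f$. Thus the pair is compact normal, and the preceding proof shows that it is irreducible.

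Direct multiplication gives $CV_1 = -V_2T$ and $CV_2 = -V_1T^*$. Therefore $C$ vanishes on $\clk_d$ for $d \geq 2$, while $Cf = f$. Write $\alpha = \gamma|\alpha|$ with $\gamma \in \T$. The vectors $v_\pm = V_1f \mp \gamma V_2f$ span $\clk_1$ and satisfy
\[
Cv_\pm = \pm|\alpha|\,v_\pm, \qquad \|v_\pm\|^2 = 2(1 \mp |\alpha|).
\]
The list of eigenvalues follows.
\end{proof}

This recovers the classification of irreducible $n$-finite pairs in \cite{DSSS}.

\begin{coro}\label{cor finite}
Irreducible $n$-finite pairs exist only for $n = 1,2,3$. Up to unitary equivalence, they are exactly the pairs in {\rm(a)}, {\rm(b)}, and {\rm(c)} of Proposition \ref{prop models}, respectively. Different values of $\alpha$ give inequivalent pairs.
\end{coro}
\begin{proof}
A shift-unitary pair has $C = (I-V_1V_1^*)(I-V_2V_2^*) = 0$. Hence an irreducible $n$-finite pair consists of a single summand $\clh_1$ in Theorem \ref{thm main}. Now apply Proposition \ref{prop defect}, noting that $\alpha$ is the eigenvalue of $T|_\cle$.
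\end{proof}

\section{Complete unitary invariants}\label{sec inv}

In this section the cross-commutator need not be compact. Let $(V_1,V_2)$ be a BCL pair with $T$ normal. By Proposition \ref{prop gram} and Lemma \ref{lem su}, the space
\[
\clh_0 = \clh \ominus \clh(\cle)
\]
reduces the pair to a shift-unitary pair, which we call its \textit{shift-unitary part}. If $T$ is compact, this is the space $\clh_0$ of the proof of Theorem \ref{thm main}, and the list $\{\alpha_i\}_{i=1}^k$ of eigenvalues of $T|_\cle$ is the \textit{fundamental sequence} of \cite{DSSS}. Objects attached to a second pair carry a tilde.

\begin{theorem}\label{thm inv}
Let $(V_1,V_2)$ and $(\tilde V_1,\tilde V_2)$ be BCL pairs with normal cross-commutators. The following are equivalent:
\begin{enumerate}
\item $(V_1,V_2) \cong (\tilde V_1,\tilde V_2)$.
\item The shift-unitary parts are unitarily equivalent, and $T|_\cle \cong \tilde T|_{\tilde\cle}$.
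\end{enumerate}
For compact normal pairs, these are also equivalent to:
\begin{enumerate}
\item[(3)] The shift-unitary parts are unitarily equivalent, $k = \tilde k$, and the fundamental sequences agree up to a permutation.
\end{enumerate}
\end{theorem}
\begin{proof}
A unitary that intertwines the pairs also intertwines their adjoints. It therefore carries $T$, $\cle$, and $\clh_0$ to $\tilde T$, $\tilde\cle$, and $\tilde\clh_0$, so (1) implies (2). Conversely, let $U : \cle \to \tilde\cle$ be a unitary with $UTx = \tilde TUx$ for $x \in \cle$. By \eqref{eqn gram}, the correspondence
\[
V_1^mV_2^nx \longmapsto \tilde V_1^m\tilde V_2^nUx \qquad (x \in \cle,\ m,n \geq 0)
\]
preserves inner products, so it extends to a unitary from $\clh_0^\perp$ onto $\tilde\clh_0^\perp$ that intertwines the pairs. Its direct sum with an equivalence of the shift-unitary parts gives (1). Finally, two compact normal operators are unitarily equivalent exactly when they have the same eigenvalues with the same multiplicities, zero included. Hence (2) and (3) are equivalent.
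\end{proof}

Taking direct sums of models, we see from Proposition \ref{prop defect} that every finite sequence in $\overline{\D}$, and every sequence in $\overline{\D}$ tending to zero, is a fundamental sequence.

\begin{remark}
The equivalence of (1) and (3) is part of \cite[Theorem 9.2]{DSSS}. Condition (2) is stated there with $T|_{\clh_0^\perp}$ in place of $T|_\cle$, and in that form it does not imply (1). Indeed, $(M_z,M_w)$ and $(M_z,M_w) \oplus (M_z,M_w)$ both have $\clh_0 = \{0\}$, and both cross-commutators are the zero operator on an infinite-dimensional separable space. Yet $k = 1$ for the first pair and $k = 2$ for the second. Restricting $T$ to $\cle$ retains the number of summands of type (a).
\end{remark}

We close with the limits of the method. Proposition \ref{prop gram} depends on normality only through the relations $TV_1 = T^*V_2 = 0$. Without them, the recursion \eqref{eqn rec} acquires further terms, and our argument does not apply. In particular, it does not answer Question 1 of \cite{DSSS}, which asks for a classification when $[V_2^*,V_1]$ is only assumed to be compact.

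\end{document}
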